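\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\n}[1]{\mathfrak{S}_{#1}}
\newcommand{\M}[1]{\ensuremath{\overline{\mathcal M}_{0,#1}(\R)}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{exmp}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Real moduli space inside network space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Circular split networks describe evolutionary data that fit no single tree. Devadoss and Petti showed that the compactified real moduli space of marked genus zero curves embeds in the space of these networks. We give a short proof of their theorem, for the same map. The cell containing a point is read off from the nonzero coordinates of its image, and no coordinate needs to be computed.
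\end{abstract}

\subjclass[2020]{52B11, 14H10, 92B10, 05E45}
\keywords{split networks, associahedron, moduli space, barycentric subdivision}

\maketitle

\baselineskip=17pt

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{s:intro}

Each edge of a phylogenetic tree splits a set of species in two, and a tree with edge lengths can be stored as a list of weighted splits. These weights are the coordinates of the tree space of Billera, Holmes, and Vogtmann \cite{bhv}. When data support splits that cannot occur in one tree, it is common to ask only that they fit around a circle, following Bandelt and Dress \cite{bd}. Such \emph{circular split networks} on $n$ species, scaled to total weight one, form a simplicial complex $\n{n}$. It was studied by Terhorst \cite{ter} as the Kalmanson complex and by Devadoss and Petti \cite{dp} as an extension of tree space, and the fan over it occurs in work of Hacking, Keel, and Tevelev \cite{hkt}.

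The main theorem of \cite{dp} states that an explicit piecewise linear map
$$\Phi : \ \M{n} \ \longrightarrow \ \n{n}$$
embeds the real moduli space of stable genus zero curves in network space. The proof there expresses the coordinates of $\Phi$ by Catalan numbers, and inverts $\Phi$ on one associahedral tile by an algorithm that tests every subpolygon against these values at each stage. The tiles are then joined using a theorem on twists of arbitrary circular split systems. Further comparisons between phylogenetic spaces and moduli spaces appear in \cite{wy}, but we know of no other proof of the embedding.

Our proof uses only the \emph{support} of $\Phi(x)$, its set of nonzero coordinates. The support identifies the open cell containing $x$, and it shrinks on the boundary of that cell. One minimum of ratios therefore locates $x$ between the center of the cell and its boundary, and induction on dimension does the rest. The Catalan formulas, the subpolygon tests, and the general twisting theorem are not needed. Beyond elementary facts on polygons and polytopes, we assume only the tiling of \M{n} by associahedra, which is already required to define $\Phi$.

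The ingredients have precedents. Recovering faces one at a time, largest first, with coefficients found by a minimum, is also the plan of \cite[Section 6]{dp}. We carry it out by the standard argument behind derived subdivisions, for which see \cite{rs}. The supports that occur are the split systems of binary level-1 networks. That such a network is determined by its splits is known from Gambette, Huber, and Scholz \cite{ghs}; see \cite{khp, fs} for versions in terms of the PQ-trees of Booth and Lueker \cite{bl} and their unrooted analogs. Lemmas~\ref{l:diagonals} and~\ref{l:twist} are a form of this fact, proved here directly. Our contribution is the observation that it suffices for the embedding.

Section~\ref{s:defns} sets up splits, polygons, and network space. Section~\ref{s:moduli} recalls the tiling and the map $\Phi$ and states the theorem, which is proved in Section~\ref{s:proof}.

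%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Splits, Polygons, and Networks}
\label{s:defns}
\subsection{}

Fix $n \geq 4$ and let $W = \{1, \dots, n-1\}$. A (nontrivial) \emph{split} divides $\{1, \dots, n\}$ into two parts, each with at least two elements. We record it by the part avoiding $n$, so that splits are the subsets $d \subset W$ with $2 \leq |d| \leq n-2$. Let $\R^\delta$ have one coordinate for each of the $\delta = 2^{n-1}-n-1$ splits, and write $\supp z = \{d \mid z_d \neq 0\}$.

Label the edges of an $n$-gon by $1, \dots, n$. Reading clockwise from the edge after $n$ gives a linear ordering $w$ of $W$, which we call a \emph{word}; reflecting the polygon reverses the word. A diagonal splits the edge labels, and in this way the \emph{diagonals of $w$} are identified with the splits that are intervals of $w$.

\begin{defn}
The \emph{chamber} of a word $w$ is the simplex of nonnegative vectors in $\R^\delta$ with coordinate sum one whose support consists of diagonals of $w$. \emph{Network space} $\n{n}$ is the union of the chambers.
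\end{defn}

\subsection{}

Two subsets of $W$ \emph{cross} if they meet and neither contains the other. This notion does not depend on a word, and for two diagonals of a polygon it has its usual meaning. Every set of noncrossing diagonals extends to a \emph{triangulation}, a set of $n-3$ noncrossing diagonals. Any diagonal $d$ of a triangulation can be \emph{flipped}: replacing it by the other diagonal of the quadrilateral around it, which crosses $d$, gives another triangulation.

\begin{defn}
A \emph{bracketed word} is a pair $(w,D)$, where $D$ is a set of noncrossing diagonals of $w$. Its \emph{brackets} are the members of $D \cup \{W\}$. The \emph{twist} along a bracket $B$ replaces $(w,D)$ by $(w',D)$, where $w'$ is obtained from $w$ by reversing the interval $B$.
\end{defn}

A set that contains $B$, lies in $B$, or misses $B$ is an interval of $w$ exactly when it is an interval of $w'$. Hence for every set of splits $E \supseteq D$,
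\begin{equation}
\label{e:refine}
(w,E) \text{ is a bracketed word} \quad \Longleftrightarrow \quad (w',E) \text{ is a bracketed word}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Moduli Space and the Map}
\label{s:moduli}
\subsection{}

For each word $w$, let $K(w)$ be a copy of the \emph{associahedron} $K_{n-1}$ \cite{lee}. This is a convex polytope of dimension $n-3$ whose nonempty faces are the bracketed words $(w,D)$, with $(w,E)$ contained in $(w,D)$ exactly when $E \supseteq D$. The vertices of a face $f = (w,D)$ correspond to the set $V_f$ of triangulations of $w$ containing $D$. Write $v_f$ for the barycenter of $f$.

By Eq.~\eqref{e:refine}, a twist from $f = (w,D)$ to $f' = (w',D)$ matches the faces of $f$ with those of $f'$ through $(w,E) \mapsto (w',E)$. It thus induces a simplicial homeomorphism $f \to f'$ of barycentric subdivisions. The following description of the real Deligne--Mumford--Knudsen space is due to Devadoss, building on Kapranov \cite{kap}; see also \cite{djs}.

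\begin{thm} \cite{dev} \label{t:tiling}
The space \M{n} is obtained from the disjoint union of the associahedra $K(w)$ by gluing faces along the homeomorphisms induced by twists.
\end{thm}

Twisting along $W$ identifies the associahedra of a word and its reverse, leaving the familiar $(n-1)!/2$ tiles. A point of $K(w)$ is specified by $w$, a chain of sets of diagonals, and positive barycentric coefficients. Gluing changes only the word, so distinct points of one $K(w)$ remain distinct in \M{n}.

\subsection{}

We now recall the map of \cite[Section 5]{dp}. For a triangulation $T$, let $\mathbf{1}_T \in \R^\delta$ be its indicator vector. For each face $f$ of $K(w)$, set
\begin{equation}
\label{e:phi}
\Phi(v_f) \ := \ \frac{1}{|V_f|} \ \sum_{T \in V_f} \frac{\mathbf{1}_T}{n-3} \, ,
\end{equation}
and extend $\Phi$ affinely over each simplex of the barycentric subdivision. By convexity, $\Phi$ sends $K(w)$ into the chamber of $w$. Faces matched by a twist have the same triangulations, by Eq.~\eqref{e:refine}, so $\Phi$ respects the gluing and defines a continuous map on \M{n}.

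\begin{thm}[Devadoss and Petti \cite{dp}] \label{t:main}
The map $\Phi : \M{n} \to \n{n}$ is an embedding. In particular, it embeds each associahedron in its chamber, and takes each simplex of the barycentric subdivision onto a simplex of the same dimension.
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the Embedding}
\label{s:proof}
\subsection{}

For a face $f = (w,D)$, let $\Sigma(f) := \supp \Phi(v_f)$. By Eq.~\eqref{e:phi}, this is the union of the triangulations in $V_f$. Since noncrossing sets extend to triangulations,
\begin{equation}
\label{e:support}
\Sigma(f) \ = \ \{\text{diagonals of $w$ that cross no member of $D$}\}.
\end{equation}
We show that $\Sigma(f)$ determines first $D$, and then $w$ up to twists.

\begin{lem} \label{l:diagonals}
The set $D$ consists of those members of $\Sigma(f)$ that cross no member of $\Sigma(f)$. Consequently, $\Sigma(g) \subsetneq \Sigma(f)$ for every proper face $g$ of $f$.
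\end{lem}

\begin{proof}
The members of $D$ have this property by Eq.~\eqref{e:support}. Given $d \in \Sigma(f) \setminus D$, choose a triangulation in $V_f$ containing $d$, and flip $d$. The result is still in $V_f$, so its new diagonal is a member of $\Sigma(f)$ crossing $d$. For the last claim, $V_g \subset V_f$ gives $\Sigma(g) \subseteq \Sigma(f)$, and equality would force $g$ and $f$ to have the same diagonals.
\end{proof}

\begin{lem} \label{l:twist}
If $\Sigma(f) = \Sigma(f')$, then a sequence of twists carries $f'$ to $f$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:diagonals}, we have $f = (w,D)$ and $f' = (w',D)$ with the same $D$. Define the \emph{blocks} of a bracket $B$ to be the maximal sets among the brackets and singletons properly contained in $B$. They depend only on $D$, and they partition $B$ into intervals of either word.

No member of $D$ crosses a union of blocks of $B$, since it contains $B$, misses $B$, or lies in one block. By Eq.~\eqref{e:support}, two blocks of $B$ are therefore adjacent in $w$ if and only if their union belongs to $\Sigma(f) \cup \{W\}$. The same test applies to $w'$, so the blocks of $B$ occur in equal or opposite orders in the two words.

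Twisting along $B$ reverses the order of the blocks of $B$, and affects the order of the blocks of another bracket only if that bracket lies inside $B$. So run through the brackets of $f'$ from largest to smallest, twisting whenever the current order of blocks disagrees with that in $w$. At the end all these orders agree with $w$. The resulting word is $w$, because any two letters lie in different blocks of the smallest bracket containing both.
\end{proof}

\subsection{}

It remains to locate a point within its face.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $x \in K(w)$ lie in the relative interior of the face $f$. Write $x = t\, v_f + (1-t)\, y$, where $0 < t \leq 1$ and $y$ lies in a proper face $g$ of $f$; the second term is omitted when $x = v_f$. The subdivision of $f$ is the cone from $v_f$ over that of its boundary, so
$$\Phi(x) \ = \ t \, \Phi(v_f) \ + \ (1-t) \, \Phi(y).$$
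Here $\Phi(y)$ is a convex combination of points $\Phi(v_h)$ with $h \subseteq g$. By Lemma~\ref{l:diagonals}, it is a nonnegative vector supported in $\Sigma(g) \subsetneq \Sigma(f)$. Therefore
\begin{equation}
\label{e:recover}
\supp \Phi(x) \ = \ \Sigma(f) \qquad \text{and} \qquad t \ = \ \min_{d \,\in\, \Sigma(f)} \ \frac{\Phi(x)_d}{\Phi(v_f)_d} \, .
\end{equation}

Now suppose $\Phi(x') = \Phi(x)$, with $x'$ in the relative interior of a face $f'$ of any tile. We show by induction on $\dim f$ that $x$ and $x'$ are the same point of \M{n}. Eq.~\eqref{e:recover} gives $\Sigma(f') = \Sigma(f)$. By Lemma~\ref{l:twist}, after replacing $x'$ by a point glued to it, we may assume $f' = f$. Then Eq.~\eqref{e:recover} shows that $x' = t\, v_f + (1-t)\, y'$ with the same $t$, and with $y'$ in the boundary of $f$. If $t = 1$, as is always the case when $\dim f = 0$, then $x = x'$. Otherwise $\Phi(y) = \Phi(y')$, and by induction $y$ and $y'$ agree in \M{n}. Both lie in $K(w)$, so $y = y'$ and $x = x'$.

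Thus $\Phi$ is a continuous injection from a compact space to a Hausdorff space, hence an embedding. The remaining assertions follow, since each $K(w)$ injects into \M{n} and an injective affine map of a simplex preserves its dimension.
\end{proof}

\begin{exmp}
Take $n = 5$ and $w = 1234$, with coordinates indexed by $12, 23, 34, 123, 234$. We invert $\Phi$ at $\frac{1}{20}(7,2,6,3,2)$. The support is everything, so the face is the pentagon $f_0 = (w, \emptyset)$, with $\Phi(v_{f_0}) = \frac15(1,1,1,1,1)$. Eq.~\eqref{e:recover} gives $t = 1/2$ and leaves $\Phi(y) = \frac{1}{10}(5,0,4,1,0)$. In the new support, $34$ and $123$ cross, so the next face is the edge $f_1 = (w,\{12\})$, with $\Phi(v_{f_1}) = \frac14(2,0,1,1,0)$. This time $t = 2/5$, leaving $\frac12(1,0,1,0,0)$, the image of the vertex $f_2 = (w,\{12,34\})$. The preimage is $\frac12 v_{f_0} + \frac15 v_{f_1} + \frac{3}{10} v_{f_2}$.
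\end{exmp}

\begin{rem}
The proof is unchanged if each $\Phi(v_f)$ is replaced by any point of $\n{n}$ with support $\Sigma(f)$, chosen to depend only on that support. Taking equal weights on $\Sigma(f)$ shows that the barycentric subdivision of \M{n} is isomorphic to a subcomplex of the barycentric subdivision of $\n{n}$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
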